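\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\title{Integrable and non-integrable Toda lattice G-Strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A T-Strand is a system of PDEs that arises from a left-invariant Lagrangian on a group of scalings and translations, and whose space-independent solutions obey the $n$-particle Toda lattice. For every $n\ge3$ we determine all quadratic Lagrangians whose T-Strand has the Painlev\'e property. They form one explicit class, which we call chiral. Chiral T-Strands with two distinct speeds are equivalent to the two-dimensional Toda equations, have a zero curvature representation (ZCR) with a non-removable spectral parameter, and are solved by a determinant formula. The T-Strand of Holm and Lucas is not chiral. For every $n\ge3$ its travelling waves contain horseshoes and have no analytic first integrals beyond the energy and the Casimirs. Consequently it has no analytic ZCR, of any size or differential order, that reduces to Flaschka's Lax pair. For $n=2$ it does have one.
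\end{abstract}

\tableofcontents

\section{Introduction and plan of the paper}

A G-Strand is a map $g(t,s)$ into a Lie group $G$ that makes a $G$-invariant action stationary \cite{HoIvPe2012}. Its Euler--Poincar\'e (EP) equations \cite{HoMaRa1998} extend a mechanical system on $G$ to a field theory in $1+1$ dimensions. Holm and Lucas \cite{HoLu2013} applied this construction to the Toda lattice and called the result a \emph{T-Strand}.

\paragraph{The ZCR test}
A zero curvature representation of a system of PDEs is an identity
\begin{equation}
\partial_tL-\partial_sM=[L,M]
\label{ZCR}
\end{equation}
that holds on its solutions. In \cite{HoLu2013} one Lagrangian was chosen, and one ansatz for $L$ and $M$, quadratic in a spectral parameter $\lambda$, was tested for two and three particles. The ansatz works only on a submanifold where the nonlinear terms vanish. The authors asked when the EP construction turns an integrable ODE into an integrable PDE. They suggested that the obstruction for the Toda lattice lies in its Lie algebra, on which ${\rm ad}^\dagger\ne-{\rm ad}$.

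\paragraph{Other G-Strands}
Integrable G-Strands have been constructed on further matrix groups \cite{HoIv2014}, on semisimple groups \cite{GBHoRa2014} and on symmetric spaces \cite{ArHoIv2017}. Lax pairs of prescribed form for sigma models on groups were studied in \cite{So1997} and, for a solvable group, in \cite{Hl2000}. To our knowledge, the question of \cite{HoLu2013} has not been settled for the Toda lattice.

\paragraph{Summary of the paper}
We answer that question for all quadratic Lagrangians and all $n\ge3$, taking the Painlev\'e property as the criterion. The obstruction does not lie in the Lie algebra, since the same algebra carries integrable nonlinear T-Strands for every $n$. We also replace the test of a single ansatz by a theorem about all analytic ZCRs of the Holm--Lucas equations.

\begin{description}
\item Section \ref{EP-sec} sets up the general quadratic T-Strand and states the classification, Theorem \ref{main-thm}.
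\item Section \ref{chiral-sec} gives the ZCR and the explicit solution of the chiral T-Strands.
\item Section \ref{Pain-sec} proves that no other quadratic T-Strand has the Painlev\'e property.
\item Section \ref{TW-sec} proves that the Holm--Lucas travelling waves are chaotic for $n\ge3$, and determines their analytic first integrals.
\item Section \ref{ZCR-sec} shows that the Holm--Lucas T-Strand has a ZCR extending Flaschka's Lax pair if and only if $n=2$.
\item Section \ref{conc-sec} summarizes the results and lists what remains open.
\end{description}

\section{Euler--Poincar\'e formulation of T-Strands}\label{EP-sec}

\subsection{The group and its G-Strand equations}
Put $r=n-1$ and $V=\{q\in\R^n: q_1+\dots+q_n=0\}$. The vectors $\alpha_i=e_i-e_{i+1}$, $i=1,\dots,r$, form a basis of $V$. We call the index $i$ a \emph{bond}. One has $\alpha_i\cdot\alpha_i=2$, $\alpha_i\cdot\alpha_j=-1$ for neighbouring bonds, and $\alpha_i\cdot\alpha_j=0$ otherwise. Dot products are extended bilinearly to complex vectors.

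Let $G=V\times\R^r$, with product
\[
(q,x)(q',x')=\big(q+q',\ (x_i+e^{-\alpha_i\cdot q}x_i')_{i}\big).
\]
This is the matrix group of scalings and translations of \cite{HoLu2013}. It is given one redundant parameter there, which describes the centre of mass and obeys a decoupled linear wave equation. We omit that parameter.

For a map $g=(q,x)$, the Lie algebra variables $\xi=g^{-1}\partial_tg$ and $\eta=g^{-1}\partial_sg$ have components
\[
\xi_0=\partial_tq\in V,\qquad \xi_i=e^{\alpha_i\cdot q}\partial_tx_i,\qquad
\eta_0=\partial_sq\in V,\qquad \eta_i=e^{\alpha_i\cdot q}\partial_sx_i .
\]
They satisfy the compatibility equations
\begin{equation}
\partial_t\eta_0=\partial_s\xi_0,\qquad
\partial_t\eta_i-\partial_s\xi_i=(\alpha_i\cdot\xi_0)\eta_i-(\alpha_i\cdot\eta_0)\xi_i .
\label{compat}
\end{equation}
Given a Lagrangian $\ell(\xi,\eta)$, put $\mu=\partial\ell/\partial\xi$ and $\nu=\partial\ell/\partial\eta$. Varying $q$ and $x_i$ in Hamilton's principle gives the EP equations
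\begin{equation}
\partial_t\mu_0+\partial_s\nu_0=\sum_i(\mu_i\xi_i+\nu_i\eta_i)\alpha_i,\qquad
\partial_t\mu_i+\partial_s\nu_i=-(\alpha_i\cdot\xi_0)\mu_i-(\alpha_i\cdot\eta_0)\nu_i .
\label{EP}
\end{equation}

\subsection{Quadratic T-Strands}
Write $|\xi|^2=|\xi_0|^2+\sum_i\xi_i^2$.

\begin{definition}[Quadratic T-Strand]
A quadratic T-Strand is the system \eqref{compat}--\eqref{EP} for a Lagrangian
\begin{equation}
\ell=\tfrac12|\xi|^2+B(\xi,\eta)+\tfrac12C(\eta,\eta),
\label{genLag}
\end{equation}
where $B$ is any real bilinear form on $\g$ and $C$ is any real symmetric one.
\end{definition}

When $\eta=0$, each of these systems reduces to
\[
\dot\xi_0=\sum_i\xi_i^2\alpha_i,\qquad \dot\xi_i=-(\alpha_i\cdot\xi_0)\xi_i .
\]
These are Flaschka's equations for the Toda lattice \cite{Fl1974}. His Lax matrix is symmetric and tridiagonal, with diagonal $\xi_0$ and off-diagonal entries $\xi_i/\sqrt2$. This geodesic description of the lattice also appears as the Eisenhart lift of \cite{CaGi2014}. After a constant rescaling of the bond variables, the Lagrangian of \cite{HoLu2013} is
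\begin{equation}
\ell_{HL}=\tfrac12|\xi|^2-\tfrac12|\eta|^2 .
\label{HL}
\end{equation}

Antisymmetric bilinear forms in $(\xi_0,\eta_0)$ are total derivatives. By \eqref{compat}, so are the terms
\[
Z_i=(\alpha_i\cdot\xi_0)\eta_i-(\alpha_i\cdot\eta_0)\xi_i .
\]
We call linear combinations of these expressions \emph{null terms}. Adding them to $\ell$ does not change the T-Strand.

\begin{definition}[Chiral T-Strand]
Choose real numbers $c_+,c_-$, and for each bond choose $c_i\in\{c_+,c_-\}$. The associated chiral Lagrangian is
\begin{equation}
\ell=\tfrac12(\xi_0+c_+\eta_0)\cdot(\xi_0+c_-\eta_0)+\tfrac12\sum_i(\xi_i+c_i\eta_i)^2 .
\label{chiralLag}
\end{equation}
\end{definition}

Lagrangians whose quadratic part depends on a single combination $\xi+c\eta$ were used on semisimple groups in \cite{GBHoRa2014}. In \eqref{chiralLag} the bonds are of that type, while $q$ carries a wave operator.

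\subsection{The Painlev\'e property}
For real $k$, put $G_k(\xi)=2\ell(\xi,k\xi)$. We call the line $\Lambda_k=\{t+ks=0\}$ \emph{spacelike} if $G_k$ is positive definite, as it is for small $k$. In that case \eqref{compat}--\eqref{EP} can be solved for the derivatives of $(\xi,\eta)$ transverse to $\Lambda_k$. By the Cauchy--Kovalevskaya theorem, holomorphic complex values of $(\xi,\eta)$ on $\Lambda_k$ then determine a unique holomorphic solution near the origin of $\C^2$.

\begin{definition}[Painlev\'e property]
A T-Strand has the Painlev\'e property if, for every spacelike line and all entire Cauchy data on it, the velocity $\xi_0$ continues to a meromorphic function on $\C^2$.
\end{definition}

Only $\xi_0$ is tested, because the variables $\xi_i$ have square-root branch points already in the Toda lattice.

\begin{theorem}[Classification]\label{main-thm}
Let $n\ge3$. A quadratic T-Strand has the Painlev\'e property if and only if its Lagrangian is chiral up to null terms.
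\end{theorem}

Sufficiency is proved in section \ref{chiral-sec} and necessity in section \ref{Pain-sec}.

\section{Chiral T-Strands}\label{chiral-sec}

In this section $n\ge2$. Put
\[
D_\pm=\partial_t+c_\pm\partial_s,\qquad D_i=\partial_t+c_i\partial_s,\qquad
a_i=\xi_i+c_i\eta_i,\qquad \pi_i=e^{\alpha_i\cdot q}a_i .
\]
For \eqref{chiralLag} one has $\mu_i=a_i$ and $\nu_i=c_ia_i$, so the EP equations become
\begin{equation}
D_+D_-q=\sum_i\pi_i^2e^{-2\alpha_i\cdot q}\alpha_i,\qquad D_i\pi_i=0 .
\label{chiral-eqns}
\end{equation}
The remaining fields follow by integrating $D_ix_i=\pi_ie^{-2\alpha_i\cdot q}$.

If $c_+=c_-$, then \eqref{chiral-eqns} is a family of independent Toda lattices, one on each characteristic line. If $c_+\ne c_-$, each $\pi_i$ depends on one light-cone coordinate only. Where the $\pi_i$ do not vanish, they can be absorbed by shifting $q$ by a solution of $D_+D_-q=0$. The result is the two-dimensional Toda system of Leznov--Saveliev and Mikhailov \cite{LeSa1979,Mi1979}. The ZCR and the solution below are adapted from the classical theory of that system; see also \cite{KrVa2000}, and \cite{AlBoBoPa1994} for the use of positive minors. We give proofs because we need arbitrary $\pi_i$ and arbitrary Cauchy data.

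\subsection{Zero curvature representation}
Let $c_+\ne c_-$. Define
\[
(f_i^+,f_i^-)=(1,2\pi_i^2)\ \hbox{ if }c_i=c_+,\qquad
(f_i^+,f_i^-)=(2\pi_i^2,1)\ \hbox{ if }c_i=c_- .
\]
Regard elements of $V$ as diagonal matrices, let $E_{ij}$ be the matrix units, and set
\begin{equation}
U=-2D_+q-\sum_if_i^+E_{i,i+1}-\lambda E_{n1},\qquad
W=\sum_if_i^-e^{-2\alpha_i\cdot q}E_{i+1,i}.
\label{UW}
\end{equation}
Define $L$ and $M$ by $U=M+c_+L$ and $W=M+c_-L$.

\begin{theorem}[ZCR for chiral T-Strands]\label{ZCR-thm}
For every $\lambda$, equation \eqref{ZCR} is equivalent to \eqref{chiral-eqns}. The parameter $\lambda$ cannot be removed by a gauge transformation depending on $g$ and finitely many of its derivatives.
\end{theorem}

\begin{proof}
The matrix $E_{n1}$ commutes with $W$. A direct calculation gives
\begin{align*}
(c_+-c_-)&\big(\partial_tL-\partial_sM-[L,M]\big)=D_-U-D_+W-[U,W]\\
&=-2D_+D_-q+\sum_i\Big(2\pi_i^2e^{-2\alpha_i\cdot q}\alpha_i-(D_-f_i^+)E_{i,i+1}-(D_+f_i^-)e^{-2\alpha_i\cdot q}E_{i+1,i}\Big).
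\end{align*}
The diagonal part is the first equation of \eqref{chiral-eqns}. The off-diagonal part says that $D_i(\pi_i^2)=0$, which is equivalent to the second.

On solutions $g=g(t)$, such a gauge transformation acts on $L$ by conjugation. The matrix $X=-(c_+-c_-)L$ satisfies
\[
\det(zI-X)=\det(zI-X|_{\lambda=0})-\lambda\prod_if_i^+ .
\]
Hence its spectrum depends on $\lambda$ when the $\pi_i$ are nonzero.
\end{proof}

\begin{remark}
No constraint on the fields is imposed, and the nonlinear terms survive. On solutions $g=g(t)$, the matrix $\frac12X|_{\lambda=0}$ has the spectrum of Flaschka's matrix. If all $c_i=c_+$, then $L$ and $M$ are polynomials in $(\xi,\eta)$. The variables $(D_+q,D_-q,a_i)$ obey a closed symmetric hyperbolic system with speeds $c_\pm$, and the $\eta_i$ obey linear transport equations forced by $\partial_sa_i$.
\end{remark}

\subsection{Explicit solution}
Set $\lambda=0$. Let $\Lambda$ be a line transverse to $D_+$ and $D_-$. For a point $P$, let $P_\pm\in\Lambda$ be the point reached from $P$ along $D_\pm$. Let $\Psi$ be an invertible solution of $D_+\Psi=\Psi U$, $D_-\Psi=\Psi W$, and put
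\[
T(P)=\Psi(P_+)^{-1}\Psi(P_-),\qquad \tau_m=e^{2(q_1+\dots+q_m)} .
\]
The matrix $T(P)$ is found by solving a linear ODE along $\Lambda$ whose coefficients are given by the Cauchy data.

\begin{theorem}\label{sol-thm}
If $c_+\ne c_-$, the solution of \eqref{chiral-eqns} is
\begin{equation}
\tau_m(P)=\tau_m(P_+)\,\det\big(T_{ij}(P)\big)_{i,j>m},\qquad m=1,\dots,r .
\label{dAlembert}
\end{equation}
Smooth real data at $t=0$ give a smooth solution on all of $\R^2$. Every chiral T-Strand has the Painlev\'e property.
\end{theorem}

\begin{proof}
Since $W$ is strictly lower triangular, the wedge product of the last $n-m$ columns of $\Psi$ is constant along $D_-$. The matrix $\widetilde\Psi=\Psi e^{2q}$ has $\widetilde\Psi^{-1}D_+\widetilde\Psi$ strictly upper triangular. Hence the wedge product of its first $m$ columns is constant along $D_+$. That product equals $\tau_m$ times the corresponding product for $\Psi$. Therefore
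\[
\tau_m(P)\det\Psi(P)=\tau_m(P_+)\det\big[\Psi(P_+)e_1,\dots,\Psi(P_+)e_m,\Psi(P_-)e_{m+1},\dots,\Psi(P_-)e_n\big].
\]
Both $U$ and $W$ are traceless, so $\det\Psi$ is constant. This proves \eqref{dAlembert}.

For real data at $t=0$, the matrix $T$ is a transport matrix of $\partial_s\Psi=\Psi L$. Here $L$ is tridiagonal and its off-diagonal entries all have one sign. Conjugation by ${\rm diag}(1,-1,1,\dots)$ reverses that sign and preserves principal minors. We may thus assume that these entries are nonnegative in the direction of integration. The induced linear system on each exterior power of $\R^n$ then also has nonnegative off-diagonal coefficients, so its fundamental matrix has a positive diagonal. The minors in \eqref{dAlembert} are therefore positive for every $P$. This bounds $q$ on each characteristic triangle, so the solution of the semilinear wave equation \eqref{chiral-eqns} continues globally.

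A spacelike line has $(1+c_+k)(1+c_-k)>0$, so it is transverse to $D_\pm$. Entire data make $q$, $\pi_i$, $U$ and $W$ entire along it. Then $T(P)$ and $\tau_m(P)$ are entire on $\C^2$. The functions $\partial_t\tau_m/2\tau_m$, and hence $\xi_0$, are meromorphic.

Finally, every Toda solution is an $s$-independent solution for $c_\pm=\pm1$. Formula \eqref{dAlembert} thus shows that its $\tau_m$ are entire functions of time and of the initial data. This gives the Painlev\'e property when $c_+=c_-$.
\end{proof}

\section{The Painlev\'e test for all quadratic T-Strands}\label{Pain-sec}

We test families of solutions on which the T-Strand reduces to an ODE, in the spirit of \cite{AbRaSe1980}, and perturb an exact singular solution, as in \cite{CoFoPi1993}. That single-valuedness forces Cartan integers in systems with exponential interaction was discovered by Adler and van Moerbeke \cite{AdvM1982}.

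The following observation is used throughout. Consider a holomorphic ODE and a family of solutions whose coefficients and initial values at $t=1$ depend holomorphically on $\epsilon$. Suppose that the solution for $\epsilon=0$ continues regularly around $|t|=1$. Then so do the solutions for small $\epsilon$. If one of their components is meromorphic on $\C$ for all small $\epsilon$, then each of its Taylor coefficients in $\epsilon$ is single-valued around the circle.

\subsection{A lemma on two exponentials}

\begin{lemma}\label{two-lem}
Let $\gamma,\delta,y_\gamma,y_\delta$ be vectors in a Euclidean space, with $\gamma,\delta$ linearly independent. Let $\kappa>0$ and $K,\kappa'\in\R$. Consider the Lagrangian
\[
R=\tfrac12|\dot q|^2+(zy_\gamma+wy_\delta)\cdot\dot q-\tfrac12\kappa z^2-Kzw-\tfrac12\kappa'w^2,
\qquad z=z_0e^{\gamma\cdot q},\quad w=w_0e^{\delta\cdot q}.
\]
Suppose that $v=\dot q$ is meromorphic on $\C$ for all complex initial values of $(v,z,w)$. Suppose also that $\sigma=-\gamma\cdot\delta/|\gamma|^2$ satisfies $|\sigma|<1$.
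\begin{enumerate}
\item[(a)] If $\sigma\ne0$, then $y_\delta\in\R\delta$.
\item[(b)] If $y_\gamma\in\R\gamma$ and $y_\delta\in\R\delta$, then $K=0$, and $\kappa'=0$ unless $\sigma\in\{0,\frac12\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Omega_\gamma v=(y_\gamma\cdot v)\gamma-(\gamma\cdot v)y_\gamma$, and define $\Omega_\delta$ likewise. The equations of motion are
\[
\dot v=z\Omega_\gamma v+w\Omega_\delta v-\kappa z^2\gamma-Kzw(\gamma+\delta)-\kappa'w^2\delta,\qquad
\dot z=(\gamma\cdot v)z,\qquad \dot w=(\delta\cdot v)w .
\]
Adding a multiple of $\gamma$ to $y_\gamma$ does not change them, so we take $y_\gamma\perp\gamma$. They have the exact solution
\[
w=0,\quad z=\frac{z_*}{t},\quad v=\frac{v_*}{t},\qquad
z_*=\frac{\sqrt{-1}}{|\gamma|\sqrt{\kappa+|y_\gamma|^2}},\quad v_*=-\frac{\gamma}{|\gamma|^2}-z_*y_\gamma .
\]
Perturb it by setting $w(1)=\epsilon$. Then $w=\epsilon t^\rho+O(\epsilon^2)$, where $\rho=\delta\cdot v_*$ has real part $\sigma$.

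(a) Write $v=v_*/t+\epsilon v_1+O(\epsilon^2)$ and $z=(z_*/t)(1+\epsilon\zeta+O(\epsilon^2))$. Then $\dot\zeta=\gamma\cdot v_1$ and
\[
\dot v_1=\frac{z_*}{t}\Omega_\gamma v_1+\frac{\zeta}{t^2}\big(z_*\Omega_\gamma v_*-2\kappa z_*^2\gamma\big)
+t^{\rho-1}\big(\Omega_\delta v_*-Kz_*(\gamma+\delta)\big).
\]
Let $\mathcal M$ denote continuation around the circle. Since $v_1$ is single-valued, $(\mathcal M-1)\zeta$ is constant. Thus $(\mathcal M-1)^2$ annihilates every term except the last. It multiplies the last term by a nonzero constant, because $\rho\notin\mathbb Z$. Hence $\Omega_\delta v_*=Kz_*(\gamma+\delta)$. The real part of this relation is $\Omega_\delta\gamma=0$, that is,
\[
(\gamma\cdot\delta)y_\delta=(y_\delta\cdot\gamma)\delta .
\]
As $\gamma\cdot\delta\ne0$, this proves (a).

(b) Now $\Omega_\gamma=\Omega_\delta=0$ and $\rho=\sigma$. Choose $\theta$ with $\theta\cdot\gamma=0$ and $\theta\cdot\delta=1$. Then
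\[
\theta\cdot\dot v=-Kzw-\kappa'w^2 .
\]
At order $\epsilon$, the function $Kt^{\sigma-1}$ must have a single-valued primitive. Since $|\sigma|<1$, this forces $K=0$. At order $\epsilon^2$ the same is required of $\kappa't^{2\sigma}$. So either $\kappa'=0$, or $2\sigma$ is an integer other than $-1$.
\end{proof}

\subsection{Proof of necessity in Theorem \ref{main-thm}}
Let $n\ge3$, so that every bond has a neighbour. Assume that the T-Strand of \eqref{genLag} has the Painlev\'e property. In each family of solutions below, we restrict the meromorphic function $\xi_0$ to the line $s=0$.

\paragraph{Step 1: maps that depend only on $t+ks$.}
Let $k$ be small. These maps have constant Cauchy data on $\Lambda_k$ and are geodesics of $G_k$. Completing squares gives
\[
G_k(\xi)=|\xi_0|_k^2+\sum_{i,j}N_{ij}(\xi_i+y_i\cdot\xi_0)(\xi_j+y_j\cdot\xi_0).
\]
Here $|\cdot|_k$ is a Euclidean norm on $V$ and $N$ is positive definite. At $k=0$ the norm is the standard one, $N=I$ and $y_i=0$. The $x_i$ are cyclic, with constant momenta $\pi_i$. With $z_i=\pi_ie^{-\alpha_i\cdot q}$, the Routhian is
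\[
R=\tfrac12|\dot q|_k^2+\sum_iz_i\,y_i\cdot\dot q-\tfrac12\sum_{i,j}(N^{-1})_{ij}z_iz_j .
\]
Keep only $z=z_i$ and $w=z_j$ nonzero, and use $|\cdot|_k$ to identify covectors with vectors. Lemma \ref{two-lem} applies, with
\[
\sigma_{ij}(k)=-\langle\alpha_i,\alpha_j\rangle_k/\langle\alpha_i,\alpha_i\rangle_k ,
\]
where $\langle\,,\rangle_k$ is the dual inner product. At $k=0$ this number is $\frac12$ for neighbours and $0$ otherwise.

Part (a), applied to neighbours, gives $y_j\in\R\alpha_j$ for every $j$. Part (b) then shows that $N$ is diagonal. Since $\kappa'=(N^{-1})_{jj}>0$, it also gives $\sigma_{ij}(k)\in\{0,\frac12\}$. By continuity, $\sigma_{ij}(k)=\sigma_{ij}(0)$. The Gram matrix $\langle\alpha_i,\alpha_j\rangle_k$ is therefore a multiple of $\alpha_i\cdot\alpha_j$, and
\begin{equation}
G_k(\xi)=N_0(k)|\xi_0|^2+\sum_iN_i(k)\big(\xi_i+\psi_i(k)\,\alpha_i\cdot\xi_0\big)^2,
\label{Gk}
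\end{equation}
with $N_0(0)=N_i(0)=1$ and $\psi_i(0)=0$.

The $\alpha_i$ are not mutually orthogonal, so the forms $|\xi_0|^2$, $(\alpha_i\cdot\xi_0)^2$, $\xi_i^2$ and $\xi_i\,\alpha_i\cdot\xi_0$ are linearly independent. Since $G_k$ is a polynomial in $k$ of degree at most two, so are $N_0$, $N_i$, $N_i\psi_i$ and $N_i\psi_i^2$.

\paragraph{Step 2: maps that are linear in $s$.}
Let $\hat e_j\in\g$ be the basis vector of the $j$th bond, and write
\[
B(\xi,\hat e_j)=p_j\cdot\xi_0+\sum_iB_{ij}\xi_i,\qquad C_{ij}=C(\hat e_i,\hat e_j).
\]
Consider maps $q=q(t)$, $x_j=w_js+X_j(t)$ with constant $w_j$. They have constant Cauchy data at $t=0$, and $\eta_0=0$, $\eta_j=w_je^{\alpha_j\cdot q}$. The $s$-derivatives in \eqref{EP} vanish, so $(q,X)$ obeys the Euler--Lagrange ODEs of $\ell$. The $X_i$ are cyclic, and
\[
\mu_i=\xi_i+\sum_jB_{ij}\eta_j=\pi_ie^{-\alpha_i\cdot q}
\]
with constant $\pi_i$. Fix $i\ne j$ and keep only $z=\mu_i$ and $w=\eta_j$ nonzero. The Routhian is
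\[
R=\tfrac12|\dot q|^2+w\,p_j\cdot\dot q-\tfrac12z^2+B_{ij}zw-\tfrac12\Big(\sum_lB_{lj}^2-C_{jj}\Big)w^2 .
\]
Apply Lemma \ref{two-lem} with $\gamma=-\alpha_i$ and $\delta=\alpha_j$. Now $\sigma=-\frac12$ for neighbours and $\sigma=0$ otherwise. Part (a) gives $p_j\in\R\alpha_j$. Part (b) gives $B_{ij}=0$ for all $i\ne j$. Taking $i$ to be a neighbour of $j$, it also gives $C_{jj}=B_{jj}^2$.

Put $c_j=B_{jj}$. Subtract multiples of the null terms $Z_j$ so that all $p_j=0$; this does not change $G_k$. We now have
\begin{equation}
B(\xi,\hat e_j)=c_j\xi_j,\qquad N_j(k)=1+2kB_{jj}+k^2C_{jj}=(1+c_jk)^2 .
\label{step2}
\end{equation}

\paragraph{Step 3: the form of the Lagrangian.}
The polynomial $N_i\psi_i^2$ is nonnegative and vanishes to second order at $k=0$. Hence it equals $\chi_i^2k^2$ for a real constant $\chi_i$. Choosing the sign of $\chi_i$ suitably, we get $\psi_i=\chi_ik/(1+c_ik)$. Write $N_0=1+2d_1k+d_2k^2$ and define
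\[
\ell_1=\tfrac12\big(|\xi_0|^2+2d_1\,\xi_0\cdot\eta_0+d_2|\eta_0|^2\big)+\tfrac12\sum_ia_i^2,
\qquad a_i=\xi_i+c_i\eta_i+\chi_i\,\alpha_i\cdot\eta_0 .
\]
By \eqref{Gk}, $\ell-\ell_1$ vanishes when $\eta=k\xi$ for all small $k$. It is therefore an antisymmetric bilinear form in $(\xi,\eta)$. By \eqref{step2} this form vanishes when $\eta=\hat e_j$. So it involves only $\xi_0$ and $\eta_0$, and is a null term. We may assume that $\ell=\ell_1$.

Put $\pi_i=e^{\alpha_i\cdot q}a_i$ and $\Box=\partial_t^2+2d_1\partial_t\partial_s+d_2\partial_s^2$. The EP equations of $\ell_1$ are
\begin{equation}
\Box q=\sum_i\Big(\pi_i^2e^{-2\alpha_i\cdot q}-\chi_i(\partial_s\pi_i)e^{-\alpha_i\cdot q}\Big)\alpha_i,
\qquad (\partial_t+c_i\partial_s)\pi_i=0 .
\label{reduced}
\end{equation}
Any solution of \eqref{reduced} with entire data at $t=0$ comes from a solution of the T-Strand with entire data. Indeed, one solves the linear equation $a_i=\pi_ie^{-\alpha_i\cdot q}$ for $x_i$, with $x_i(0,s)=0$.

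\paragraph{Step 4: the constants $\chi_j$ vanish.}
Let $i$ be a neighbour of $j$, and choose $\theta\in V$ with $\alpha_i\cdot\theta=0$ and $\alpha_j\cdot\theta=1$. For constants $A,A'$, take
\[
\pi_i=A,\qquad \pi_j=A'e^{s-c_jt},\qquad q=(s-c_jt)\theta+Q(t),
\]
and let the other $\pi_l$ vanish. With $v=\dot Q$, $z=Ae^{-\alpha_i\cdot Q}$ and $w=A'e^{-\alpha_j\cdot Q}$, equation \eqref{reduced} becomes
\[
\dot v=z^2\alpha_i+(w^2-\chi_jw)\alpha_j .
\]
Perturb the solution $w=0$, $v=\alpha_i/2t$, $z^2=-1/2t^2$ by setting $w(1)=\epsilon$. Then $w=\epsilon t^{1/2}+O(\epsilon^2)$ and
\[
\theta\cdot\dot v=-\epsilon\chi_jt^{1/2}+O(\epsilon^2).
\]
Since $v$ is meromorphic, $\chi_j=0$.

\paragraph{Step 5: each $c_j$ is a characteristic speed of $\Box$.}
Take
\[
\pi_j=Ae^{\epsilon(s-c_jt)^2/2},\qquad q=\tfrac14\epsilon(s-c_jt)^2\alpha_j+Q(t),
\]
and let the other $\pi_l$ vanish. Put $u=\alpha_j\cdot\dot Q$, $z=Ae^{-\alpha_j\cdot Q}$ and $\Delta=c_j^2-2d_1c_j+d_2$. Then
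\[
\dot u=2z^2-\epsilon\Delta,\qquad \dot z=-uz .
\]
For $\epsilon=0$ take the solution $u=1/t$, $z^2=-1/2t^2$. Let $\epsilon\zeta$ be the first-order relative change of $z$. The first-order change of $u$ is $-\epsilon\dot\zeta$, and $\ddot\zeta=2\zeta/t^2+\Delta$. Hence
\[
\zeta=\tfrac13\Delta\,t^2\log t+C_1t^2+C_2t^{-1}.
\]
Since $u$ is meromorphic, $\Delta=0$.

The polynomial $c^2-2d_1c+d_2$ therefore has real roots $c_\pm$, and every $c_j$ is one of them. Thus $\ell_1$ is the chiral Lagrangian \eqref{chiralLag}. Together with Theorem \ref{sol-thm}, this proves Theorem \ref{main-thm}. \qed

\section{Travelling waves of the Holm--Lucas T-Strand}\label{TW-sec}

The Lagrangian \eqref{HL} has $B_{jj}=0$ and $C_{jj}=-1$, so it fails the Painlev\'e test for $n\ge3$. We now show that the failure is visible in its real dynamics.

\subsection{Hamiltonian form}
The equations of \eqref{HL} are invariant under Lorentz boosts of $(t,s)$ and under the exchange $t\leftrightarrow s$. For each speed $c$ with $c^2\ne1$, the ODE for travelling waves $(\xi,\eta)(s-ct)$ is therefore linearly equivalent to the ODE for solutions $(\xi,\eta)(t)$. We study the latter. Here $\eta_0$ is constant. With $\omega_i=\alpha_i\cdot\eta_0$ and $\beta_i=\alpha_i\cdot\xi_0$, the equations are
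\begin{equation}
\dot\xi_0=\sum_i(\xi_i^2-\eta_i^2)\alpha_i,\qquad
\dot\xi_i=-\beta_i\xi_i+\omega_i\eta_i,\qquad
\dot\eta_i=\beta_i\eta_i-\omega_i\xi_i .
\label{TW}
\end{equation}
Where all $\omega_i\ne0$, they conserve
\[
H=\tfrac12|\xi_0|^2+\tfrac12\sum_i(\xi_i^2+\eta_i^2),\qquad
J=\xi_0+\sum_iI_i\alpha_i,\qquad\hbox{where } I_i=\frac{\xi_i\eta_i}{\omega_i}.
\]
We call the components of $J$ and $\eta_0$ the Casimirs. Put $j_i=\alpha_i\cdot J$. A level set of the Casimirs has coordinates $z=(z_1,\dots,z_r)$, with $z_i=(\xi_i,\eta_i)$. On it, \eqref{TW} is Hamiltonian for the bracket $\{\xi_i,\eta_i\}=\omega_i$ and the function
\begin{equation}
h=H-\tfrac12|J|^2=\sum_iQ_i(z_i)+\tfrac12\Big|\sum_iI_i\alpha_i\Big|^2,\qquad
Q_i=\tfrac12(\xi_i^2+\eta_i^2)-j_iI_i .
\label{h}
\end{equation}
There are $n-1$ degrees of freedom, and each subspace $z_i=0$ is invariant. The parameters $p=(j,\omega)$ will range over $\Pi=\R^r\times(0,\infty)^r$.

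\subsection{A homoclinic loop and its scattering matrix}
Fix a bond $i$, and suppose that
\begin{equation}
j_i>\omega_i,\qquad |j_m|<\omega_m\quad(m\ne i).
\label{region}
\end{equation}
On the $z_i$-plane the Hamiltonian is $h_i=Q_i+I_i^2$. The origin is a saddle, and $h_i=0$ is a figure eight made of two homoclinic loops. Along either loop, $\dot I_i^2=4I_i^2\big((j_i-I_i)^2-\omega_i^2\big)$, so
\[
I_i(t)=\frac{\kappa^2}{j_i+\omega_i\cosh2\kappa t},\qquad \kappa^2=j_i^2-\omega_i^2 .
\]
The linearized equations for the other bonds decouple:
\begin{equation}
\dot z_m=A_mz_m+(\alpha_m\cdot\alpha_i)\,I_i(t)\begin{pmatrix}1&0\\0&-1\end{pmatrix}z_m,
\qquad A_m=\begin{pmatrix}-j_m&\omega_m\\-\omega_m&j_m\end{pmatrix}.
\label{NVE}
\end{equation}
The group $e^{tA_m}$ rotates the ellipses $Q_m={\rm const}$ with frequency $(\omega_m^2-j_m^2)^{1/2}$. Since $I_i$ decays exponentially, the limits $z_m^\pm=\lim_{t\to\pm\infty}e^{-tA_m}z_m(t)$ exist. The \emph{scattering matrix} $S_m$ is defined by $z_m^+=S_mz_m^-$. It has determinant one and depends continuously on $p$.

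\begin{lemma}\label{scat-lem}
Let $l$ be a neighbour of $i$. Then $Q_l\circ S_l\ne Q_l$ on a nonempty open subset of the region \eqref{region}.
\end{lemma}

\begin{proof}
Take $j_l=0$, so that $Q_l=\frac12|z_l|^2$ and $e^{tA_l}$ is a Euclidean rotation. Because these rotations are uniformly bounded and $I_i$ is integrable, $S_l$ is continuous in $\omega_l$ down to $\omega_l=0$. At that value \eqref{NVE} is diagonal, and $S_l={\rm diag}(e^{-a},e^{a})$ with $a=\int I_i\,dt>0$. Hence $S_l$ is not orthogonal for small $\omega_l>0$. The condition $Q_l\circ S_l\ne Q_l$ is open.
\end{proof}

\subsection{Horseshoes}
We use the following theorem of Lerman \cite{Le1991} and Yagasaki \cite{Ya2000}, in the form given in \cite[Theorem 2.1, Remark 2.2 and Lemma 3.6]{YaYa2019}. Let $h(z_1,z_2)$ be an analytic Hamiltonian with two degrees of freedom, for which the plane $z_2=0$ is invariant. Suppose that this plane contains a saddle with a homoclinic orbit, and that the equilibrium is elliptic in the $z_2$ direction. If the scattering matrix does not preserve the quadratic part of $h$ in $z_2$, then every sufficiently small Lyapunov periodic orbit has a homoclinic orbit that is transverse in its energy level.

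\begin{theorem}[Chaotic travelling waves]
Let $n\ge3$ and $c^2\ne1$. For an open set of values of the Casimirs, and for all sufficiently small $h>0$, the travelling waves of \eqref{HL} with speed $c$ contain a horseshoe. In particular, their flow on this compact energy level has positive topological entropy.
\end{theorem}

\begin{proof}
Restrict to $z_3=\dots=z_r=0$ and apply Lemma \ref{scat-lem} with $i=1$, $l=2$. The quoted theorem gives transverse homoclinic orbits, and the Smale--Birkhoff theorem gives the horseshoe.
\end{proof}

\subsection{First integrals}
A horseshoe in one subsystem does not determine the integrals of the whole system. For that we use lowest-order terms of an integral along an invariant plane, a device due to Ziglin \cite{Zi1982}.

\begin{theorem}\label{int-thm}
Let $n\ge3$, and let $F$ be a real-analytic first integral of \eqref{TW} on $\g\times\g$. Then $F$ is functionally dependent on $H$ and the Casimirs. Moreover, $F(\xi,0)$ depends only on $|\xi|^2$.
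\end{theorem}

\begin{proof}
Regard $F$ as a function of $(z,p)$, with $p\in\Pi$. Along a ray in $z$-space, $h=a\varrho^2+b\varrho^4$, where $\varrho=|z|$, $b\ge0$, and $a>0$ if $b=0$. Hence $\{h>0\}$ meets every ray in a half-line. It follows that $\{h>0\}$ is connected in $X\times\Pi$, for any sum $X$ of coordinate planes.

It also follows that each level $h=E>0$ in the $z_1$-plane is a single periodic orbit, which passes through $(\pm\sqrt{2E},0)$. The restriction of $F$ to the $\xi_1$-axis is therefore even. So it equals $\varphi(\xi_1^2/2,p)$, with $\varphi$ analytic near $[0,\infty)\times\Pi$. The first integral
\[
\widetilde F=F-\varphi(h,p)
\]
is analytic near $\{h\ge0\}$, and vanishes on the part of the $z_1$-plane where $h>0$. We claim that it vanishes on all of $\{h>0\}$.

Suppose not. Let $X_l=\{z_m=0\hbox{ for }m>l\}$, and take the least $l$ for which $\widetilde F$ is not identically zero on $(X_l\times\Pi)\cap\{h>0\}$. Then $l\ge2$. Restrict to $X_l$ and put $i=l-1$. Expand $\widetilde F$ in powers of $w=(z_m)_{m\le l,\,m\ne i}$, and let $\Phi(z_i,w,p)$ be the lowest-order term that is not identically zero on $\{h_i>0\}$. Then $\Phi$ is a polynomial in $w$, with coefficients analytic near $\{h_i\ge0\}$. It is an integral of the system linearized about the $z_i$-plane. By the minimality of $l$,
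\begin{equation}
\Phi=0\quad\hbox{when}\quad z_l=0 .
\label{vanish}
\end{equation}

By analyticity, $\Phi(\cdot,\cdot,p)\not\equiv0$ for an open dense set of $p$. Fix such a $p$ in the open set of Lemma \ref{scat-lem}, with the frequencies of the $A_m$, $m\ne i$, rationally independent.

If all coefficients of $\Phi$ vanish on one loop, then they vanish on both analytic branches of $h_i=0$ at the saddle, and hence on the whole figure eight. In that case $\Phi/h_i$ is again an analytic integral near the figure eight, and it satisfies \eqref{vanish}. Each such division lowers the order of vanishing at the saddle. After finitely many divisions we may therefore assume that $\Phi$ is not identically zero over the loop.

Put $\Phi_0(w)=\Phi(0,w)$, $A=\bigoplus A_m$ and $S=\bigoplus S_m$. The polynomial $\Phi_0$ is invariant under $e^{tA}$. Along a solution of \eqref{NVE}, $\Phi$ is constant. Letting $t\to\pm\infty$ shows that this constant equals both $\Phi_0(w^-)$ and $\Phi_0(Sw^-)$. Hence
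\[
\Phi_0\not\equiv0,\qquad \Phi_0\circ S=\Phi_0 .
\]
By Kronecker's theorem, $\Phi_0$ is invariant under $e^{tA_l}$ acting on $z_l$ alone. It is then also invariant under $S_l^{-1}e^{tA_l}S_l$. As a function of $z_l$, it is thus constant on the level curves of both $Q_l$ and $Q_l\circ S_l$. These two forms are different and have the same determinant, so they are not proportional. Their level curves are transverse almost everywhere, so $\Phi_0$ is independent of $z_l$. Then \eqref{vanish} gives $\Phi_0\equiv0$, a contradiction.

Thus $F=\varphi(h,p)$ on an open set. By analyticity, the wedge product of $dF$, $dH$ and the differentials of the Casimirs vanishes wherever it is defined. This is the first assertion.

For the second, choose $\theta\in V$ with all $\alpha_i\cdot\theta=1$, and put $\eta_0=\epsilon\theta$, $\eta_i=\epsilon u_i$. In the variables $(\xi,u)$,
\[
J=\xi_0+\sum_i\xi_iu_i\alpha_i,\qquad H=\tfrac12|\xi|^2+\tfrac12\epsilon^2|u|^2 .
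\]
Let $\epsilon\to0$ in the relation $dF\wedge dH\wedge dJ_1\wedge\dots\wedge dJ_r=0$, where $J_1,\dots,J_r$ are coordinates of $J$. Since $\partial J/\partial u$ is invertible when all $\xi_i\ne0$, we obtain $dF(\xi,0)\wedge d|\xi|^2=0$. Hence $F(\xi,0)$ is constant on spheres.
\end{proof}

\section{The ZCR test for the Holm--Lucas T-Strand}\label{ZCR-sec}

\subsection{Two particles}
For $n=2$, the metric $|dq|^2+e^{2\alpha_1\cdot q}dx_1^2$ is that of a hyperbolic plane, and \eqref{HL} is its wave map Lagrangian. Wave maps of this kind are classical integrable systems \cite{Po1976,ZaMi1978}. We record their ZCR in the present variables. Put
\[
D_\pm=\partial_t\pm\partial_s,\qquad u_\pm=\xi_1\pm\eta_1,\qquad \beta_\pm=\alpha_1\cdot(\xi_0\pm\eta_0).
\]
The T-Strand equations become
\begin{equation}
D_\mp\beta_\pm=2u_+u_-,\qquad D_\mp u_\pm=-\beta_\pm u_\mp .
\label{two}
\end{equation}

\begin{proposition}\label{two-prop}
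Equations \eqref{two} are equivalent to the validity of \eqref{ZCR} for all $\lambda\ne0$, where
\[
M\pm L=\begin{pmatrix}\frac12\lambda^{\pm1}\beta_\pm&(\lambda^{\pm1}-1)u_\pm/\sqrt2\\[2pt]
(\lambda^{\pm1}+1)u_\pm/\sqrt2&-\frac12\lambda^{\pm1}\beta_\pm\end{pmatrix}.
\]
When $\eta=0$, the matrix $L$ is $\frac12(\lambda-\lambda^{-1})$ times Flaschka's matrix.
\end{proposition}

\begin{proof}
With $U=M+L$ and $W=M-L$, equation \eqref{ZCR} reads $D_-U-D_+W=[U,W]$. The coefficients of $\lambda^{\pm1}$ are the equations \eqref{two}. The coefficient of $\lambda^0$ is the difference of the two equations for $u_\pm$. The last statement follows by setting $u_+=u_-$ and $\beta_+=\beta_-$.
\end{proof}

The cancellation found in \cite{HoLu2013} for two particles is therefore a feature of the quadratic ansatz.

\subsection{Three or more particles}

\begin{theorem}[ZCR test to all orders]\label{nogo-thm}
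Let $n\ge3$. Let $L$ and $M$ be square matrices of any size, depending in any way on a parameter $\lambda$. Suppose that their entries are real-analytic functions, defined for all values of $\xi$, $\eta$ and finitely many of their derivatives. Suppose that \eqref{ZCR} holds on all solutions of the T-Strand \eqref{HL}. Then, for each $\lambda$:
\begin{enumerate}
\item[(a)] on solutions $(\xi,\eta)(t)$, every ${\rm tr}\,L^m$ is functionally dependent on $H$ and the Casimirs;
\item[(b)] on the Toda solutions $\eta=0$, the spectrum of $L$ depends only on the energy.
\end{enumerate}
In particular, when $\eta=0$ the spectrum of $L$ cannot determine that of Flaschka's matrix.
\end{theorem}

\begin{proof}
On solutions $(\xi,\eta)(t)$, all $s$-derivatives vanish, and by \eqref{TW} all $t$-derivatives are polynomials in $(\xi,\eta)$. So $L$ and $M$ become analytic functions on $\g\times\g$, and \eqref{ZCR} becomes $\dot L=[L,M]$. The real and imaginary parts of ${\rm tr}\,L^m$ are then analytic first integrals. Statements (a) and (b) follow from Theorem \ref{int-thm}.

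For $n\ge3$, the trace of the cube of Flaschka's matrix is a nonzero odd function of $\xi$. It is therefore not a function of the energy.
\end{proof}

\begin{remark}
The theorem constrains spectra because spectrally trivial ZCRs always exist. The compatibility equations \eqref{compat} are one example. The ansatz of \cite{HoLu2013} is covered: at $\eta=0$ it reads $L=\lambda^2A+\lambda M_1$, where $M_1$ is Flaschka's matrix, and the lowest coefficient in $\lambda$ of ${\rm tr}\,L^3$ is ${\rm tr}\,M_1^3$.
\end{remark}

\section{Conclusions}\label{conc-sec}

For $n\ge3$, the quadratic Lagrangians that extend the Toda lattice to a G-Strand with the Painlev\'e property are exactly the chiral ones. In these, each bond is differentiated along only one characteristic direction of the wave operator for $q$. When the two directions are distinct, the resulting nonlinear PDEs have a ZCR and an explicit global solution. The inequality ${\rm ad}^\dagger\ne-{\rm ad}$ is therefore no obstruction to integrability.

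For the Lagrangian of \cite{HoLu2013}, the answer changes between two and three particles. The two-particle T-Strand is an integrable wave map. With three or more particles the travelling waves are chaotic, and no analytic ZCR recovers the Toda integrals. Step 2 of section \ref{Pain-sec} locates the cause. The gradient energy of a bond adds a potential proportional to $e^{2\alpha_j\cdot q}$, and this produces logarithms at the poles created by a neighbouring bond.

Three questions remain open. The classification does not cover $n=2$, where Proposition \ref{two-prop} gives an integrable T-Strand that is not chiral. Theorem \ref{nogo-thm} is proved only for \eqref{HL}, and it would be interesting to know whether a similar ZCR obstruction holds for every non-chiral T-Strand with $n\ge3$. Finally, we have not treated non-quadratic Lagrangians or the periodic lattice.

\end{document}
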